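# Instance-Optimal Reduced Rank Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, instance by instance, how well the model $y=Mx+\epsilon$ can be learned from Gaussian data. The dimensions, the matrix $M$, the feature covariance and the noise covariance are arbitrary, and all three matrices are unknown. We give an explicit rate in which every latent factor solves its own bias–variance trade-off. A polynomial-time algorithm attains this rate by splicing logarithmically many principal component regressions. A matching lower bound holds against competitors who are told the noise covariance, the feature spectrum, and a bound on the signal carried by the low-variance principal components. Up to constant factors in the error and the sample size, one algorithm is therefore locally minimax at every instance, for all unitarily invariant norms of the prediction error covariance at once. There are no logarithmic factors and no additive remainder.

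## 1 Introduction

This paper concerns the multi-response linear model $y=Mx+\epsilon$, with features $x\in\mathbb R^{d_1}$ and responses $y\in\mathbb R^{d_2}$. When there are fewer samples than features, prediction rests on two kinds of structure. The matrix $M$ may be close to low rank, and the signal may sit on the leading principal components of $x$. One rarely knows how much of either is present. The natural goal is a single algorithm that does about as well on each instance as a method tailored to it.

Wu, Wong, Li, Liu and Kanade [1] formulated this goal as a local minimax question. They showed that PCA on the features, followed by singular value thresholding, comes within an additive error of a local benchmark. Their analysis needs feature eigenvalues that decay at least like $i^{-2}$, a bounded $M$, and white noise of known variance. The additive error contains a small power of $1/n$, about $n^{-1/76}$ under quadratic decay. This leaves open the order of the optimal error whenever that error is small. It also leaves open slowly decaying spectra and correlated noise.

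We answer the question up to constants for all Gaussian instances. For white noise of variance $\sigma^2$ and $\operatorname{rank}M\le n$, our mean squared error (MSE) from $O(n)$ samples is at most a constant times
$$
\sum_{0\le r<d_2}\min\Big\{s_r(B_0),\ \min_{1\le k\le n}\Big[s_r(B_k)+\frac{\sigma^2(k+d_2-r)}{n}\Big]\Big\}.
$$
Here $s_r$ is the $(r+1)$-th largest eigenvalue, $B_0$ is the covariance of $Mx$, and $B_k$ is an explicit bound on the signal missed by $2k$ empirical principal components. The minimum over $k$ sits *inside* the sum, so each factor uses its own number of components.

The difficulty is that the factors are not known in advance. For each dyadic $r$, we select one principal component regression that is accurate outside an unknown subspace of dimension $O(r)$. We then splice these fits into one matrix that inherits all their guarantees. The result bounds every eigenvalue of the error covariance (Theorem 1), and it needs no knowledge of the noise covariance.

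Our lower bound (Theorem 2) shows that the same rate is unavoidable on a local class attached to the instance. Up to scaling, this class lies inside each standard parameter space that contains the instance. The algorithm is therefore also minimax under rank constraints, Schatten constraints and source conditions, for every feature spectrum (Corollary 2).

## 2 Preliminaries

**Notation.** The singular values of $A$ are $s_0(A)\ge s_1(A)\ge\cdots$, padded with zeros. We write $\|A\|=s_0(A)$ and $\tau_r(A)=\sum_{l\ge r}s_l(A)$. With this numbering, $s_r(A)$ and $\tau_r(A)$ are the spectral and nuclear distances from $A$ to the matrices of rank at most $r$. Hence
$$
s_{r+r'}(A+B)\le s_r(A)+s_{r'}(B),\qquad \tau_{r+r'}(A+B)\le \tau_r(A)+\tau_{r'}(B).\tag{1}
$$
Neither quantity increases when columns are set to zero, and both are monotone on positive semidefinite (PSD) matrices. We write $\mathbf P_r(A)$ for a best rank-$r$ approximation, and $A^{(k)}$ for $A$ with all columns after the first $2k$ set to zero.

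A *gauge* $\Phi$ is a norm on finitely supported sequences that is invariant under permutations and sign changes. The maps $\Phi(A)=\Phi(s(A))$ are the unitarily invariant norms. Gauges are monotone on nonnegative sequences, and $\Phi(A)\ge\Phi(\operatorname{diag}A)$ in any orthonormal basis [18]. Splitting indices modulo $L$ shows that every nonincreasing $a\ge0$ satisfies
$$
\Phi(a)\le L\,\Phi\big((a_{Lr})_{r\ge0}\big).\tag{2}
$$

**Our model.** An instance is a triple $\mathcal I=(\Sigma,M,\Omega)$. Samples are i.i.d., with independent $x\sim N(0,\Sigma)$ and $\epsilon\sim N(0,\Omega)$, where $\Sigma\succ0$ and $\Omega\succeq0$. The eigenvalues of $\Sigma$ are $\lambda_1\ge\lambda_2\ge\cdots$, with $\lambda_i=0$ for $i>d_1$. Put $\omega_r=s_r(\Omega)$. As in [1], we use the orthogonalized form $y=Nz+\epsilon$, with $N=M\Sigma^{1/2}$ and $z\sim N(0,I)$.

An estimate $\hat M$ is judged by its prediction error covariance
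$$
\mathcal E=(\hat M-M)\Sigma(\hat M-M)^\top .
$$
Its trace is the MSE $\mathbb E_x\|\hat Mx-Mx\|^2$. Its spectral norm is the error on the worst unit combination of responses.

**The rate.** Fix a resolution $\gamma\in(1,2]$; the reader may take $\gamma=2$. For integers $n\ge1$ and $k\ge0$, let
$$
\kappa_k^2=\frac1n\sum_{i>k}\lambda_i^2,\qquad
w_k(\lambda)=\begin{cases}1,&\lambda\le\gamma\lambda_{k+1},\\ \min\{1,\kappa_k^2/\lambda^2\},&\text{otherwise},\end{cases}\qquad
B_k=Nw_k(\Sigma)N^\top .
$$
Then $NN^\top=B_0\succeq B_1\succeq\cdots$. The *rate* of $\mathcal I$ is the nonincreasing sequence
$$
f_r=\min\Big\{s_r(B_0),\ \nu_r+\min_{1\le k\le n}\Big[s_r(B_k)+\frac{k\,\omega_r}{n}\Big]\Big\},\qquad
\nu_r=\frac{\tau_r(\Omega)+\tau_n(B_0)}{n}.\tag{3}
$$

For PSD $S$, put $\operatorname{var}_r(k;S)=(k\,s_r(S)+\tau_r(S))/n$ when $k\ge1$, and $\operatorname{var}_r(0;S)=0$.

> **Algorithm SPLICED-RRR.** The inputs are two independent samples of size $m$, stacked in rows as $X_1$ and $(X_2,Y_2)$, and integers $1\le u\le n$. Let $\mathcal K=\{0\}\cup\{u,\dots,n\}$ and $\mathcal D=\{0,1,2,4,8,\dots\}\cap[0,2n]$.
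>
> **Step 1 (features).** Let $\hat V$ hold the top $K=\min\{2n,d_1\}$ right singular vectors of $X_1$. Compute the QR factorization $X_2\hat V=\sqrt m\,OR$, and set
> $$\hat\Pi=R^{-\top}\hat V^\top,\qquad \hat\Theta=Y_2^\top O/\sqrt m,\qquad \hat\Omega=Y_2^\top(I-OO^\top)Y_2/(m-K).$$
>
> **Step 2 (one fit per index).** Let $v_r(k)=\operatorname{var}_r(k;\hat\Omega)^{1/2}$. For $r\in\mathcal D$, set $A_r=\hat\Theta^{(k)}$ for the least $k\in\mathcal K$ such that
> $$s_{2r}\big(\hat\Theta^{(k')}-\hat\Theta^{(k)}\big)\le2v_r(k')\quad\text{for all }k'>k\text{ in }\mathcal K.$$
>
> **Step 3 (splicing).** For $r\in\mathcal D$, let
> $$\delta_r=\max\{s_{8r''}(A_{r''}-A_{r'}):\ r\le r'\le r''\text{ in }\mathcal D\}.$$
> Start from $r_0=0$. While $r_j<\max\mathcal D$, let $r_{j+1}$ be the least $r>r_j$ in $\mathcal D$ with $\delta_r\le\delta_{r_j}/2$. It exists because $\delta_{\max\mathcal D}=0$. With $D_j=A_{r_{j+1}}-A_{r_j}$, return
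> $$\hat M=\tilde\Theta\hat\Pi,\qquad \tilde\Theta=A_0+\sum_j\big(D_j-\mathbf P_{8r_{j+1}}(D_j)\big).$$

## 3 Upper bound

The algorithm uses one QR factorization and polynomially many SVDs. Its parameters do not depend on the instance: $n$ is a fixed fraction of the sample size, and $u$ sets the confidence level.

### 3.1 Intuition of the design

**Why several cutoffs are needed.** The matrix $\hat\Theta^{(k)}\hat\Pi$ is the least squares fit on $2k$ principal components. By (1), the singular values of its error are controlled by those of a bias matrix and a noise matrix. The best $k$ depends on which singular value we look at.

For example, take $d_2=2R$, $\Omega=I$ and $\Sigma=\operatorname{diag}(\sqrt d\,I_R,I_d)$, with $d>4$ and $R+d\le n$. Let $N$ have $R$ unit singular values on the first block of features and one on the second. A single cutoff must keep all features to capture the last factor, and the usual rank bound is then of order $R(d+R)/n$. Formula (3) gives $O((d+R^2)/n)$. For $d=R^2=n^{2/3}$, these are of order $1$ and $n^{-1/3}$.

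**Why splicing works.** Step 2 is Lepski's method [12] with the norm replaced by $s_{2r}$. If two fits are each accurate up to a low-rank error, their difference is a low-rank matrix plus a small one. Adding only the small part to the earlier fit imports the accuracy of the later fit and leaves the leading singular values under control. We do this only when the observed disagreement has halved, so the corrections form a geometric series.

**Why the sample is split.** The many small eigenvalues of $\Sigma$ add roughly a multiple of the identity to $X_1X_1^\top$. This shifts the eigenvalues but does not move the eigenvectors. Refitting on fresh data uses only the eigenvectors.

Let $S_k$ be the span of the first $\min\{2k,K\}$ columns of $\Sigma^{1/2}\hat V$, and let $Q_k$ be the orthogonal projection onto $S_k^\perp$. Throughout this section, $m\ge C_0n$ for a large constant $C_0=C_0(\gamma)$. Other constants $C$ depend only on $\gamma$, and not on $C_0$.

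**Proposition 1.** *For each $1\le k\le n$, with probability at least $1-7e^{-20k}$, we have $Q_k\preceq Cw_k(\Sigma)$.*

No eigenvalue gap or decay is assumed.

**Theorem 1.** *Let $1\le u\le n$ and $m\ge C_0n$. On every instance, with probability at least $1-e^{-u}$, SPLICED-RRR satisfies*
$$
s_{113r}(\mathcal E)\le Cu\,f_r\qquad\text{for all }r\ge0 .
$$
*On the same event, $\Phi(\mathcal E)\le Cu\,\Phi(f)$ for all gauges $\Phi$. In particular, the MSE is at most $Cu\sum_rf_r$, and $\|\mathcal E\|\le Cuf_0$.*

In (3), $s_r(B_0)$ is the cost of ignoring factor $r$. The term $\nu_r$ is the cost of finding its direction among the responses, where signal beyond rank $n$ acts as extra noise. The inner minimum is the cost of finding its direction among the features. Within $B_k$, the weight $\kappa_k^2/\lambda^2$ pays for not knowing the eigenvectors of $\Sigma$.

### 3.2 Analysis

We first prove Proposition 1, then reduce the regression to matrix denoising, and finally analyze selection and splicing. One concentration inequality suffices.

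**Lemma 1.** *Let $G$ be a standard Gaussian matrix with $q\ge1$ columns, let $D$ be a fixed PSD matrix, and let $t\ge q$. With probability at least $1-e^{-20t}$, for a universal constant $C$,*
$$
\|G^\top DG-(\operatorname{tr}D)I\|\le C(\sqrt t\,\|D\|_F+t\|D\|).
$$
*In particular, the eigenvalues of $G^\top DG$ lie between $\frac12\operatorname{tr}D-Ct\|D\|$ and $2\operatorname{tr}D+Ct\|D\|$.*

*Proof.* For a fixed unit vector $v$, the chi-square inequality [13, Lemma 1] gives
$$|v^\top G^\top DGv-\operatorname{tr}D|\le2\sqrt x\|D\|_F+2x\|D\|$$
with probability at least $1-2e^{-x}$. Take $x=23t$ and a union bound over a $\frac14$-net of at most $9^q$ points. The last statement uses $\|D\|_F^2\le\|D\|\operatorname{tr}D$. ∎

#### 3.2.1 Step 1. The learned features (proof of Proposition 1)

We may take $\Sigma=\Lambda$ diagonal and write $X_1=Z\Lambda^{1/2}$, with $Z$ standard Gaussian. Let $q=2k$. If $q\ge d_1$ then $Q_k=0$, so assume $q<d_1$. Set
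$$\kappa=\kappa_k,\qquad \rho=\max\{\gamma\lambda_{q+1},\kappa\},\qquad \varepsilon=(1-1/\gamma)/4 .$$
Let $J=\{1,\dots,q\}$, let $L$ be its complement, and let $H=\{i:\lambda_i>\rho\}\subseteq J$. Since $k\lambda_{q+1}^2\le n\kappa^2$ and $k\le n$,
$$
\sqrt q\,\rho\le3\sqrt n\,\kappa,\qquad \|\Lambda_L\|_F\le\sqrt n\,\kappa.\tag{4}
$$
For an index set $S$, put $G_S=Z_S\Lambda_SZ_S^\top/m$. Let $D=G_L-(\operatorname{tr}\Lambda_L/m)I$ and $G=G_J+D$. The eigenvectors of $G$ are the left singular vectors of $X_1$. Let the columns of $U$ be an orthonormal basis of the column span of $Z_J$.

*Concentration.* Seven applications of Lemma 1, each with $t\ge k$, give:

- (a) $\|Z_J^\top Z_J/m-I\|\le\varepsilon\kappa/\rho\le\varepsilon$;
- (b) $\|\Lambda_LZ_L^\top\|\le C\sqrt m\,\rho$;
- (c) $\|D\|\le(1-2\varepsilon)\rho$;
- (d) $\|\Lambda_LZ_L^\top U\|\le C\sqrt n\,\kappa$ and $\|DU\|\le C\kappa$.

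For (a), the lemma gives $C\sqrt{q/m}$, and we use (4) and $m\ge C_0n$. For (b), apply it to $\Lambda_L^2$ with $t=m$.

For (c), fix a small $\theta>0$ and let $L_1=\{i\in L:\lambda_i>\theta\rho\}$. By (4), $|L_1|\le n/\theta^2$. For large $C_0$, the PSD matrices $G_{L_1}$ and $(\operatorname{tr}\Lambda_{L_1}/m)I$ both have norm at most $(1+\varepsilon)\lambda_{q+1}\le(1-3\varepsilon)\rho$. So does their difference. By Lemma 1 with $t=m$, the indices in $L\setminus L_1$ contribute at most $C(\sqrt{n/m}+\theta)\rho$ to $\|D\|$. This is at most $\varepsilon\rho$ if we choose $\theta$ small and then $C_0$ large.

For (d), complete $U$ to an orthogonal matrix $[U,U_\perp]$. Given $Z_J$, the matrices $g=Z_L^\top U$ and $g'=Z_L^\top U_\perp$ are independent and standard Gaussian. Lemma 1 and (4) give $\|\Lambda_Lg\|\le C\sqrt n\,\kappa$ and
$$\|U^\top DU\|=\|g^\top\Lambda_Lg-(\operatorname{tr}\Lambda_L)I\|/m\le C\kappa.$$
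Conditioning on $g$ then gives $\|U_\perp^\top DU\|=\|g'^\top\Lambda_Lg\|/m\le C\|\Lambda_Lg\|/\sqrt m\le C\kappa$.

*The discarded eigenvectors.* Let $P$ project onto the orthogonal complement of the top $q$ eigenvectors of $G$. Then $S_k$ is the range of $\Lambda Z^\top(I-P)$. Since $G_J$ is PSD of rank $q$, Weyl's inequality gives $\|GP\|\le\|D\|$. Hence $\|G_JP\|\le2\rho$. By (a), this implies $\|\Lambda_JZ_J^\top P\|\le C\sqrt m\,\rho$. Together with (b),
$$
\|\Lambda Z^\top P\|\le C\sqrt m\,\rho.\tag{5}
$$
Next, write
$$
GZ_H=Z_H\Lambda_H(Z_H^\top Z_H/m)+G_{J\setminus H}Z_H+DZ_H .
$$
The last two terms have norm at most $C\sqrt m\,\kappa$, by (a) and (d). Multiply by $P$, which commutes with $G$. By (a) and (c),
$$(1-\varepsilon)\rho\|PZ_H\|\le(1-2\varepsilon)\rho\|PZ_H\|+C\sqrt m\,\kappa,$$
and therefore
$$
\|PZ_H\|\le C\sqrt m\,\kappa/\rho.\tag{6}
$$

*Approximating a vector.* Let $a$ be supported on $H$. Put $b=\Lambda^{-1}a$ and $v=Z_J(Z_J^\top Z_J)^{-1}b_J$. The vector $\Lambda Z^\top v$ equals $a$ on $J$. By (a) and (d), its part on $L$ has norm at most $C\kappa\|b\|$.

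By (a), $v$ is within $C\kappa\|b\|/(\rho\sqrt m)$ of $Z_Hb_H/m$. By (6), $\|Pv\|$ obeys a bound of the same order. So (5) gives $\|\Lambda Z^\top Pv\|\le C\kappa\|b\|$. Thus $\Lambda Z^\top(I-P)v\in S_k$ is within $C\kappa\|b\|$ of $a$.

For an arbitrary vector $a$, it follows that
$$
\|Q_ka\|^2\le2\|a_{H^c}\|^2+C\kappa^2\|\Lambda^{-1}a_H\|^2\le C\,a^\top w_k(\Lambda)a .
$$
The last step holds because $w_k(\lambda_i)=1$ off $H$, and $w_k(\lambda_i)\ge\kappa^2/\lambda_i^2$ on $H$. ∎

#### 3.2.2 Step 2. Reduction to matrix denoising

**Proposition 2.** *There is a decomposition $\hat\Theta=\Theta+\Xi$ such that, with probability at least $1-e^{-u}$, the following hold for all $k\in\mathcal K$ and $0\le r\le2n$:*

1. $(\Theta-\Theta^{(k)})(\Theta-\Theta^{(k)})^\top\preceq CB_k$;
2. $\mathcal E\preceq2(\tilde\Theta-\Theta)(\tilde\Theta-\Theta)^\top+CB_n$;
3. $s_r(\Xi^{(k)})^2\le v_r(k)^2\le C\operatorname{var}_r(k;\Omega+B_n)$.

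*Proof.* Condition on $X_1$, and suppose that Proposition 1 holds for $u\le k\le n$. For $k=0$ it holds trivially. Write
$$y=N(I-Q_n)z+e,\qquad e=NQ_nz+\epsilon.$$
The vector $e$ is independent of $\hat V^\top x$ and has covariance $\Omega_+=\Omega+NQ_nN^\top\preceq C(\Omega+B_n)$.

The rows of $F=\hat\Pi\Sigma^{1/2}$ form a basis of $S_n$, so $N(I-Q_n)=\Theta F$ for a unique $\Theta$. Since $X_2\hat\Pi^\top=\sqrt m\,O$, we get $Y_2=\sqrt m\,O\Theta^\top+E$. Given $X_1$ and $X_2\hat V$, the rows of $E$ are i.i.d. $N(0,\Omega_+)$. Hence $\Xi=\hat\Theta-\Theta$ has i.i.d. $N(0,\Omega_+/m)$ columns. Also, $\hat\Omega$ is the sample covariance of $m-K\ge m/2$ independent $N(0,\Omega_+)$ vectors.

*Parts 1 and 2.* The rows of $F$ are orthonormal for the empirical covariance of $z$ in the second sample. Lemma 1 on the subspace $S_n$ gives $\frac12I\preceq FF^\top\preceq2I$.

Since $R$ is triangular, the first $2k$ rows of $F$ span $S_k$. Thus $N(I-Q_k)=\Theta'F$ for some $\Theta'$ supported on the first $2k$ columns. The matrix $\Theta-\Theta^{(k)}$ is obtained from $\Theta-\Theta'$ by zeroing columns, and $(\Theta-\Theta')F=N(Q_k-Q_n)$. So the left side of part 1 is at most $2NQ_kN^\top\preceq CB_k$.

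Part 2 follows from $(\hat M-M)\Sigma^{1/2}=(\tilde\Theta-\Theta)F-NQ_n$ and $FQ_n=0$.

*Part 3.* Write $\sigma_r=s_r(\Omega_+)$ and $t_r=\tau_r(\Omega_+)$. Let $P_r$ project away from the top $r$ eigenvectors of $\Omega_+$, and put $\hat\Omega_r=P_r\hat\Omega P_r$. Lemma 1 gives
$$
s_r(\Xi^{(k)})^2\le\|P_r\Xi^{(k)}\|^2\le C\frac nm\operatorname{var}_r(k;\Omega_+)\tag{7}
$$
for $r<2k$. For $r\ge2k$ the left side vanishes.

Lemma 1 also gives, for all $r\le4n$ and $l<4n$,
$$
\|\hat\Omega_r\|\le C(\sigma_r+t_r/m),\qquad \tfrac12t_r\le\operatorname{tr}\hat\Omega_r\le2t_r,\qquad s_l(\hat\Omega)\ge\tfrac12\sigma_l .\tag{8}
$$
For the trace, view it as a quadratic form in one long Gaussian vector and take $t=n$. For the last bound, compress $\hat\Omega$ to the top $\min\{4n,d_2\}$ eigenvectors of $\Omega_+$.

By interlacing, $s_r(\hat\Omega)\le\|\hat\Omega_r\|$ and $\tau_r(\hat\Omega)\le\operatorname{tr}\hat\Omega_r$. This gives $v_r(k)^2\le C\operatorname{var}_r(k;\Omega_+)$, and hence the upper bound in part 3.

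In the other direction, for $r\le2n$, (8) yields
$$
\tau_r(\hat\Omega)\ge\tfrac12(t_r-t_{4n})\ge n\sigma_{4n},\qquad
\tau_r(\hat\Omega)\ge\operatorname{tr}\hat\Omega_{4n}-2n\|\hat\Omega_{4n}\|\ge\tfrac14t_{4n}-Cn\sigma_{4n}.
$$
Together these give $t_r\le C\tau_r(\hat\Omega)$. Since also $\sigma_r\le2s_r(\hat\Omega)$, we have $\operatorname{var}_r(k;\Omega_+)\le Cv_r(k)^2$. For large $C_0$, (7) now gives the first inequality of part 3.

The total failure probability is at most $\sum_{k\ge u}(7+2k)e^{-20k}+(8n+4)e^{-20n}\le e^{-u}$. ∎

#### 3.2.3 Step 3. Selection and splicing (proof of Theorem 1)

The rest of the argument is deterministic. We work on the event of Proposition 2 and define the nonincreasing sequence
$$
\phi_r=\min_{k\in\mathcal K}\max\big\{s_r(\Theta-\Theta^{(k)}),\,v_r(k)\big\}.
$$

**Lemma 2.** *For all $r\in\mathcal D$, $s_{4r}(A_r-\Theta)\le4\phi_r$.*

*Proof.* Let $k$ be the largest element of $\mathcal K$ with $v_r(k)\le\phi_r$. The bias term is nonincreasing in $k$, so $s_r(\Theta-\Theta^{(k)})\le\phi_r$. By (1), $s_{2r}(\hat\Theta^{(k)}-\Theta)\le2\phi_r$.

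For $k'>k$, the matrix $\hat\Theta^{(k')}-\hat\Theta^{(k)}$ is obtained from $(\Theta-\Theta^{(k)})+\Xi^{(k')}$ by zeroing columns. Its $s_{2r}$ is therefore at most $\phi_r+v_r(k')\le2v_r(k')$. So $k$ passes the test, and the selected cutoff is at most $k$. This gives $s_{2r}(A_r-\hat\Theta^{(k)})\le2v_r(k)\le2\phi_r$. Apply (1) once more. ∎

**Lemma 3 (splicing).** *Let $\Theta$ and $(A_r)_{r\in\mathcal D}$ be any matrices with $s_{4r}(A_r-\Theta)\le4\phi_r$, where $\phi$ is nonincreasing. Then Step 3 of the algorithm, which does not know $\phi$, produces $\tilde\Theta$ with $s_{28r}(\tilde\Theta-\Theta)\le52\phi_r$ for all $r\in\mathcal D$.*

*Proof.* By (1), $\delta_r\le8\phi_r$. Fix $r\in\mathcal D$, and let $j$ be the last index with $r_j\le r$. By construction, $\delta_{r_j}\le2\delta_r\le16\phi_r$. Decompose
$$
\tilde\Theta-\Theta=(A_r-\Theta)+(A_{r_j}-A_r)-\sum_{i<j}\mathbf P_{8r_{i+1}}(D_i)+\sum_{i\ge j}\big(D_i-\mathbf P_{8r_{i+1}}(D_i)\big).
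$$

- The first term has $s_{4r}\le4\phi_r$.
- The second has $s_{8r}\le\delta_{r_j}$.
- The third has rank at most $16r$, since $r_1,\dots,r_j$ are distinct powers of two.
- The fourth has norm at most $\sum_{i\ge j}\delta_{r_i}\le2\delta_{r_j}$.

Now (1) gives the claim. ∎

*Proof of Theorem 1.* For every integer $r\ge0$,
$$
s_{56r}(\tilde\Theta-\Theta)\le52\phi_r.\tag{9}
$$
If $r\le n$, apply Lemmas 2 and 3 at an element of $\mathcal D\cap[r,2r]$. If $r>n$, the left side is zero, because the matrices have at most $2n$ columns.

We claim that $\phi_{2r}^2\le Cuf_r$ for $r\le n$. The choice $k=0$ gives $\phi_{2r}^2\le Cs_r(B_0)$. For $1\le k\le n$, use $k'=\max\{k,u\}\in\mathcal K$, which satisfies $k'\le uk$. Its squared bias is at most $Cs_r(B_k)$. By (1) and Proposition 2,
$$
v_{2r}(k')^2\le C\operatorname{var}_r(k';\Omega)+C\operatorname{var}_r(k';B_n).
$$
Since $\tau_r(B_n)\le n\,s_r(B_n)+\tau_n(B_0)$, we have $\operatorname{var}_r(k';B_n)\le2s_r(B_k)+\tau_n(B_0)/n$. Thus $\phi_{2r}^2\le Cu\,(\nu_r+s_r(B_k)+k\omega_r/n)$, which proves the claim.

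Finally, $s_r(B_n)\le f_r$ by (3). Part 2 of Proposition 2, (1) and (9) give
$$
s_{113r}(\mathcal E)\le2s_{112r}(\tilde\Theta-\Theta)^2+Cs_r(B_n)\le Cuf_r .
$$
The statement for gauges follows from (2). ∎

## 4 Lower bound

A local benchmark must leave the competitor something to learn. In [1], the competitor knows everything except the left singular vectors of $M$. Without spectral assumptions, no single algorithm can match that benchmark, as we show below. We instead tell the competitor how much signal the low-variance principal components may carry. This is the matrix analogue of the hyperrectangle benchmark for sequence models [17].

For $t\ge0$, let
$$
T_{\mathcal I}(t)=N\,\mathbf 1\{\Sigma\le t\}\,N^\top .
$$
This is the covariance of the part of $Mx$ that comes from principal components of variance at most $t$.

**Definition 1 (local minimax risk).** For $\gamma\ge1$, an instance $\mathcal I'=(\Sigma',M',\Omega)$ belongs to the local class $\mathcal C_\gamma(\mathcal I)$ if $\Sigma'$ has the same eigenvalues as $\Sigma$, and some matrix $A$ with $\|A\|\le1$ satisfies
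$$
T_{\mathcal I'}(t)\preceq A\,T_{\mathcal I}(\gamma t)\,A^\top\qquad\text{for all }t>0 .
$$
For a class $\mathcal P$ and a failure probability $\delta$, let $\mathbf r_m(\mathcal P,\Phi)$ be the infimum of those $t$ for which some estimator, given $m$ samples, has $\Pr[\Phi(\mathcal E)>t]\le\delta$ on all of $\mathcal P$.

The class $\mathcal C_\gamma(\mathcal I)$ contains $\mathcal I$. Its members share the noise covariance and feature spectrum of $\mathcal I$. They have no larger rank, and $s_r(N')\le s_r(N)$ for every $r$.

**Theorem 2.** *There is a universal $c_0\in(0,1)$ with the following property. Let $\mathcal I$ be any instance with rate $f$, let $\Phi$ be any gauge, and let $1\le m\le c_0n$. For every estimator that uses $m$ samples, even one that depends on $\mathcal I$ and $\Phi$, some $\mathcal I'\in\mathcal C_\gamma(\mathcal I)$ satisfies*
$$
\Pr\nolimits_{\mathcal I'}\big[\Phi(\mathcal E)\ge c_0\,\Phi(f)\big]\ge c_0 .
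$$

**Bi-criteria optimality.** Following [1], we let our algorithm use more samples than its competitor. A constant factor suffices, and no additive loss is needed. Fix $\delta=c_0/2$ and $u=\lceil\log(1/\delta)\rceil$. Given $m$, take $n=\max\{u,\lceil m/c_0\rceil\}$.

**Corollary 1.** *There is $C=C(\gamma)$ such that, on every instance $\mathcal I$, SPLICED-RRR with $Cm$ samples satisfies, with probability at least $1-\delta$,*
$$
\Phi(\mathcal E)\le C\,\mathbf r_m(\mathcal C_\gamma(\mathcal I),\Phi)\qquad\text{for all gauges }\Phi .
$$
*Moreover, $C^{-1}\mathbf r_{Cm}(\mathcal C_1(\mathcal I),\Phi)\le\Phi(f)\le C\,\mathbf r_m(\mathcal C_\gamma(\mathcal I),\Phi)$.*

*Proof.* Only the bound for $\mathcal C_1(\mathcal I)$ needs more than Theorems 1 and 2. On the spectrum of $\Sigma$, the nonincreasing function $w_k$ is a nonnegative combination of indicators $\mathbf 1\{\lambda\le t\}$. So each member of $\mathcal C_1(\mathcal I)$ has $B_k'\preceq AB_kA^\top$, and its rate is at most $f$. ∎

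To see why the class of [1] must be enlarged, take $\Sigma=I$, $d_1>n$, $d_2=1$, $\Omega=0$ and $\|M\|=1$. Then $f_0=1$, so by Theorem 2 every algorithm has constant error at some $M'$. But the class of [1] at $M'$ is $\{\pm M'\}$, which is solved exactly from one sample.

### 4.1 Roadmap

Choose coordinates in which $\Sigma=\Lambda$ is diagonal and $\Omega=\operatorname{diag}(\omega_0,\omega_1,\dots)$. Feature coordinates are numbered from $1$, and the response basis is $e_0,e_1,\dots$. Write $T=T_{\mathcal I}$. Constants in the rest of this section are universal, and $m/n$ is sufficiently small.

Put $\kappa_*=\max\{\kappa_n,\lambda_{n+1}\}$ and $W=\min\{1,\kappa_*^2\Lambda^{-2}\}$, where the minimum acts on diagonal entries. For $k\ge1$, put
$$
\Gamma_k=N\Lambda^{-2}\mathbf 1\{\Lambda>\gamma\lambda_k\}N^\top,\qquad \bar\kappa_k^2=\frac1n\sum_{4k\le i\le n}\lambda_i^2 .
$$
We split the rate into five sequences indexed by $l\ge0$. An empty maximum is zero.

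| Sequence | Obstacle |
|---|---|
| $h^1_l=\min\{s_{8l}(B_0),\ \tau_{8l}(\Omega)/n\}$ | Noise hides the response directions. |
| $h^2_l=\max_{8l<k\le n}\min\{s_{2l}(T(\gamma\lambda_k)),\ k\omega_l/n\}$ | Noise hides the feature directions. |
| $h^3_l=\max_{8l<k\le n}\min\{\bar\kappa_k^2\,s_{5l}(\Gamma_k),\ k\omega_l/n\}$ | Small rotations of $\Sigma$ are undetectable. |
| $h^4_l=s_l(NWN^\top)$ | The observed features span too little. |
| $h^5_l=\min\{s_l(B_0),\ \tau_n(B_0)/n\}$ | The observed responses span too little. |

**Lemma 4.** *For every $l\ge0$, $f_{16l}\le15\,(h^1_l+\dots+h^5_l)$.*

*Proof.* We have $w_n(\Lambda)\preceq4W$, and $\kappa_{4k}^2\le\bar\kappa_k^2+\kappa_n^2$. Hence, for all $k\ge1$,
$$
B_{\min\{4k,n\}}\preceq T(\gamma\lambda_k)+\bar\kappa_k^2\,\Gamma_k+4NWN^\top.\tag{10}
$$
Let $r=16l$ and $h=\sum_ih^i_l$. If $s_r(B_0)\le h$, we are done. Otherwise the minima in $h^1_l$ and $h^5_l$ are attained by their second arguments. Then $\nu_r\le h$ and $(8l+1)\omega_r/n\le h$.

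If $\omega_r\le h$, the choice $k=n$ in (3) gives $f_r\le6h$. Otherwise let $k\le n$ be least with $k\omega_r/n>h$. Then $k\ge8l+2$, so $k\omega_r/n\le2h$. Since $k\omega_l/n>h$, the definitions of $h^2_l$ and $h^3_l$ force
$$s_{2l}(T(\gamma\lambda_k))\le h,\qquad \bar\kappa_k^2\,s_{5l}(\Gamma_k)\le h.$$
By (1) and (10), $s_{8l}(B_{\min\{4k,n\}})\le6h$. Using this cutoff in (3) gives $f_r\le h+6h+8h$. ∎

Call a sequence $h$ *hard* if there is a prior on $\mathcal C_\gamma(\mathcal I)$ under which every estimator has $\Pr[\Phi(\mathcal E)\ge c\,\Phi(h)]\ge c$. We show that all five sequences are hard. Each prior must be difficult at all indices $l$ together, since separate priors for different indices could lose a logarithm. The next lemma lets us analyze such a prior one index at a time.

**Lemma 5.** *Let $\Delta=(\hat M-M')\Sigma'^{1/2}$. Let $(L_l)$ be the diagonal of $\Delta\Delta^\top$, or of $\Delta^\top\Delta$, in a fixed orthonormal basis. Suppose that under one prior on $\mathcal C_\gamma(\mathcal I)$, every estimator has $\Pr[L_l\ge ch_l]\ge c$ for each $l$. Then $h$ is hard.*

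*Proof.* Let $\zeta=\Phi\big((h_l\mathbf 1\{L_l\ge ch_l\})_l\big)$. Then $\zeta\le\Phi(h)$, and $\mathbb E\zeta\ge c\,\Phi(h)$ by convexity and monotonicity. So $\zeta\ge c\,\Phi(h)/2$ with probability at least $c/2$. Finally, $\Phi(\mathcal E)\ge\Phi(L)\ge c\,\zeta$. ∎

We also use Assouad's argument [14] in the following form.

**Lemma 6.** *Let $g_j$ be finitely many orthogonal vectors, and let $\xi_j$ be independent uniform signs. Suppose that flipping one sign changes the law of the data by at most $\frac12$ in KL divergence. Then every estimator $\hat g$ has $\|\hat g-\sum_j\xi_jg_j\|^2\ge\frac18\sum_j\|g_j\|^2$ with probability at least $\frac18$.*

*Proof.* By Pinsker's inequality, $\xi_j\langle\hat g,g_j\rangle\le0$ with probability at least $\frac14$. Each such index contributes at least $\|g_j\|^2$ to the squared error. The sum of $\|g_j\|^2$ over these indices is at most $\sum_j\|g_j\|^2$, and its mean is at least a quarter of that. ∎

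Lemma 6 also applies to a vector that is uniform on the unit sphere of a $q$-dimensional space. Write it as $q^{-1/2}\sum_j\xi_jo_j$, with an independent uniformly random orthonormal basis $(o_j)$, and reveal the basis to the estimator.

### 4.2 Analysis

In each construction, $h$ denotes the sequence under study, and only indices with $h_l>0$ are used.

#### 4.2.1 Step 1. Directions hidden by noise ($h^1$ and $h^2$)

Both priors keep $\Sigma'=\Lambda$. The KL divergence between the samples from two such instances is $\frac m2\|\Omega^{-1/2}(N'-N'')\|_F^2$. We only change rows that have positive noise variance.

**Lemma 7.** *Let $N'=\sum_l\sqrt{h_l}\,u_lv_l^\top$, with orthonormal families $(u_l)$ and $(v_l)$. Suppose that $v_l$ is supported on the first $k_l$ coordinates and that $0<h_l\le s_{2l}(T(\gamma\lambda_{k_l}))$. Then $\mathcal I'=(\Lambda,N'\Lambda^{-1/2},\Omega)$ lies in $\mathcal C_\gamma(\mathcal I)$.*

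*Proof.* The range of $\mathbf 1\{\Lambda\le\gamma\lambda_{k_l}\}$ contains a subspace of dimension $2l+1$ on which $\|Na\|^2\ge h_l\|a\|^2$. In increasing order of $l$, choose a unit vector $a_l$ in it with $a_l\perp a_{l'}$ and $Na_l\perp Na_{l'}$ for all earlier $l'$. These are at most $2l$ linear conditions.

The matrix $A=\sum_lu_l(Na_l)^\top/\|Na_l\|$ has norm at most $1$, and
$$
AT(\gamma t)A^\top\succeq\sum_{l:\lambda_{k_l}\le t}(ANa_l)(ANa_l)^\top\succeq\sum_{l:\lambda_{k_l}\le t}h_lu_lu_l^\top\succeq T_{\mathcal I'}(t).
$$
The last step holds because $\mathbf 1\{\Lambda\le t\}v_l=0$ when $\lambda_{k_l}>t$. ∎

**The sequence $h^1$ is hard.** Divide the response coordinates into blocks $\{2^p-1,\dots,2^{p+1}-2\}$ for $p\ge0$. Let $\beta_p=\omega_{2^{p+1}-2}$ be the smallest variance in block $p$, and discard blocks with $\beta_p=0$. Independently in each block, draw a uniformly random orthonormal family $u_{p,l}$, $0\le l<2^p/2$. Set
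$$
u_l=\sum_{p:\,2^p>2l}\sqrt{2^p\beta_p/b_l}\;u_{p,l},\qquad b_l=\sum_{p:\,2^p>2l}2^p\beta_p .
$$

The variances in block $p+1$ sum to at most $2^{p+1}\beta_p$. For $l\ge1$, the least $p$ with $2^p>2l$ has $2^p\le4l$, so $\tau_{8l}(\Omega)\le2b_l$. For $l=0$ we must add $\omega_0\le b_0$. In all cases, $h_l\le3b_l/n$.

The $u_l$ are orthonormal. Let column $l+1$ of $N'$ be $\sqrt{h_l}\,u_l$. Since $B_0-T(\gamma\lambda_{l+1})$ has rank at most $l$, we have $s_{2l}(T(\gamma\lambda_{l+1}))\ge s_{3l}(B_0)\ge h_l$. So Lemma 7 applies with $k_l=l+1$.

Fix $l$, and reveal all $u_{p,l'}$ with $l'\ne l$. The vectors $u_{p,l}$ are then independent, and each is uniform on the sphere of a space of dimension greater than $2^p/2$. So column $l+1$ has the form $\sum_j\xi_jg_j$, where each $g_j$ in block $p$ has $\|g_j\|^2\le2h_l\beta_p/b_l\le6\beta_p/n$. Flipping a sign costs at most $12m/n$ in KL divergence. Lemma 6 bounds the error in this column from below, and Lemma 5 applies to $\Delta^\top\Delta$.

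**The sequence $h^2$ is hard.** Let $k_l$ attain the maximum in $h_l$. Then $k_l\le d_1$, because $T(0)=0$. Assign $l$ to the last feature block $\{2^p,\dots,2^{p+1}-1\}$ that is contained in $\{1,\dots,k_l\}$. Then $2^p>k_l/4>2l$.

Independently in each block, draw a uniformly random orthonormal family $(v_l)$, indexed by the $l$ assigned to that block. Put $N'=\sum_l\sqrt{h_l}\,e_lv_l^\top$. Lemma 7 applies.

Fix $l$ and reveal all other $v_{l'}$. Fewer than $2^p/2$ of them share its block. So $v_l$ is uniform on the sphere of a space of dimension greater than $k_l/8$. Row $l$ is therefore $\sum_j\xi_jg_j^\top$, with $\|g_j\|^2\le8h_l/k_l\le8\omega_l/n$. Flipping a sign costs at most $16m/n$ in KL divergence. Lemmas 6 and 5 finish the argument.

#### 4.2.2 Step 2. Undetectable rotations ($h^3$)

A response with little noise could expose a rotation of the features. We therefore build a signal for which suitable rotations affect exactly one response.

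*The prior.* Let $k_l$ attain the maximum in $h_l$. In increasing order of $l$, choose a unit vector $u_l$ in the span of the top $5l+1$ eigenvectors of $\Gamma_{k_l}$ such that:

- $N^\top u_l$ vanishes on the first $2l$ coordinates;
- for each earlier $l'$, $u_l$ is orthogonal to $u_{l'}$, $\Gamma_{k_l}u_{l'}$ and $\Gamma_{k_{l'}}u_{l'}$.

These are at most $5l$ linear conditions. Put $A=\sum_le_lu_l^\top$ and $\bar N=AN$. Draw a Haar orthogonal matrix $V$, and set
$$\Sigma'=V\Lambda V^\top,\qquad M'=\bar N\Lambda^{-1/2}V^\top.$$
Then $T_{\mathcal I'}(t)=AT(t)A^\top$, so $\mathcal I'\in\mathcal C_\gamma(\mathcal I)$.

*The directions to rotate.* Fix $l$, and write $k=k_l$. Let
$$\alpha^2=u_l^\top\Gamma_ku_l\ge s_{5l}(\Gamma_k),\qquad a=\alpha^{-1}\Lambda^{-1}\mathbf 1\{\Lambda>\gamma\lambda_k\}N^\top u_l.$$
Then $\|a\|=1$. The orthogonality conditions give
$$
\bar N\Lambda^{-1}a=\alpha^{-1}A\Gamma_ku_l=\alpha e_l.\tag{11}
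$$

Let $\mathcal N$ be the space of vectors in $\ker\bar N$ supported on coordinates $k,\dots,\min\{n,d_1\}$. Choose an orthonormal basis $b_1,b_2,\dots$ of $\mathcal N$ for which the $\Lambda b_j$ are orthogonal, with $\mu_j=\|\Lambda b_j\|^2$ nonincreasing.

At most $i$ rows of $\bar N$ are nonzero on the first $2i$ coordinates. So if $k\le i$ and $2i\le\min\{n,d_1\}$, the vectors of $\mathcal N$ supported there form a space of dimension at least $i-k+1$. By the Courant–Fischer theorem, $\mu_{i-k+1}\ge\lambda_{2i}^2$. Summing over $i\ge2k$ gives $\sum_{j\ge k}\mu_j\ge n\bar\kappa_k^2/2$. Considering whether or not $\alpha^2\mu_k\ge\omega_l$, we obtain
$$
\sum_j\min\{\alpha^2\mu_j,\omega_l\}\ge\min\Big\{k\omega_l,\ \alpha^2\sum_{j\ge k}\mu_j\Big\}\ge\frac{nh_l}{2}.
$$
Hence we can choose numbers $\beta_j$ with
$$
\beta_j^2\le\frac1n,\qquad \alpha^2\mu_j\beta_j^2\le\frac{\omega_l}{n},\qquad \sum_j\alpha^2\mu_j\beta_j^2=\frac{h_l}{2}.\tag{12}
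$$

*The rotations.* For a small universal $\theta>0$ and uniform signs $\xi_j$, set
$$
b=\theta\sum_j\xi_j\beta_jb_j,\qquad K=ba^\top-\Lambda^{-1}ab^\top\Lambda .
$$
Then $\|b\|\le\theta$ and $\alpha^2\|\Lambda b\|^2=\theta^2h_l/2\le\omega_l$. Since $\|\Lambda^{-1}a\|\le1/\lambda_k$ and $\|\Lambda b\|\le\lambda_k\|b\|$, the linear map $b\mapsto K$ on $\mathcal N$ satisfies $\|K\|_F\le2\|b\|$.

The matrix $\Lambda^{1/2}K\Lambda^{-1/2}$ is antisymmetric, so $V_\xi=\Lambda^{1/2}e^K\Lambda^{-1/2}$ is orthogonal. We may generate $V$ as $V_0V_\xi$, with $V_0$ Haar and independent of $\xi$, and reveal $V_0$. The prior is the same whichever $l$ we fixed.

The estimator now observes samples of $\tilde x=\Lambda^{-1/2}V_0^\top x=e^Kz$ and $y=\bar Ne^{-K}\tilde x+\epsilon$. By (11) and $\bar Nb=0$, we have $\bar NK=-\alpha e_lb^\top\Lambda$. With the entire function $\psi(s)=(1-e^{-s})/s$, this gives the exact identity
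$$
\bar Ne^{-K}=\bar N+\alpha\,e_l\,b^\top\Lambda\,\psi(K).\tag{13}
$$

*Indistinguishability.* By (12), flipping one sign changes $K$ by at most $4/\sqrt n$ in Frobenius norm, and changes $\alpha\Lambda b$ by at most $2\sqrt{\omega_l/n}$. By their power series, $e^K$ and $\psi(K)$ are Lipschitz in Frobenius norm on $\|K\|\le1$.

The covariance of $\tilde x$ has eigenvalues in $[\frac12,2]$ and so changes by at most $C/\sqrt n$ in relative Frobenius norm. This contributes $C/n$ to the KL divergence per sample. By (13) and $\alpha\|\Lambda b\|\le\sqrt{\omega_l}$, the regression matrix changes only in row $l$, and by at most $C\sqrt{\omega_l/n}$. This contributes another $C/n$. Thus Lemma 6 applies with $g_j=\theta\alpha\beta_j\Lambda b_j$.

*The loss.* Let $\hat g^\top$ be row $l$ of $\hat MV_0\Lambda^{1/2}-\bar N$. Since
$$(\hat M-M')V\Lambda^{1/2}=(\hat MV_0\Lambda^{1/2}-\bar Ne^{-K})\,e^K,$$
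identity (13) and $\|\psi(K)-I\|\le C\theta$ give
$$
\sqrt{\mathcal E_{ll}}\ge e^{-2\theta}\big(\|\hat g-\alpha\Lambda b\|-C\theta\,\alpha\|\Lambda b\|\big).
$$
With probability at least $\frac18$, we have $\|\hat g-\alpha\Lambda b\|\ge\alpha\|\Lambda b\|/\sqrt8$. For small $\theta$ this gives $\mathcal E_{ll}\ge ch_l$. By Lemma 5, $h^3$ is hard.

#### 4.2.3 Step 3. Directions outside the span of the data ($h^4$ and $h^5$)

**Lemma 8.** *Let $D=\operatorname{diag}(D_1\ge D_2\ge\cdots)$ be positive definite, with its entries padded by zeros. Let*
$$\kappa^2=\max\Big\{\frac1n\sum_{i>n}D_i^2,\ D_{n+1}^2\Big\},\qquad W_D=\min\{1,\kappa^2D^{-2}\}.$$
*Let $Z$ be standard Gaussian with $m$ rows. For each fixed $a$, with probability at least $\frac12$,*
$$\min_v\|a-DZ^\top v\|^2\ge\tfrac12\,a^\top W_Da .$$

*Proof.* Assume $\kappa>0$. Put $\tilde a=W_D^{1/2}a$ and $\tilde D=W_D^{1/2}D=\min\{D,\kappa\}$. Since $W_D\preceq I$, it suffices to bound the distance from $\tilde a$ to the range of $\tilde DZ^\top$.

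We have $\operatorname{tr}\tilde D^2\ge n\kappa^2$: use the first $n$ entries if $\kappa=D_{n+1}$, and the remaining entries otherwise. By Lemma 1 with $t=m$, the squared projection of $\tilde a$ onto the range is at most
$$
\frac{\|Z\tilde D\tilde a\|^2}{\lambda_{\min}(Z\tilde D^2Z^\top)}\le\frac{Cm\kappa^2\|\tilde a\|^2}{n\kappa^2/2-Cm\kappa^2}\le\frac{\|\tilde a\|^2}{2}.\qquad∎
$$

**The sequence $h^4$ is hard.** Take $\Sigma'=V\Lambda V^\top$ and $M'=MV^\top$, with $V$ Haar. This instance lies in the local class, with $A=I$. The data are $X=Z\Lambda^{1/2}V^\top$ and $Y=ZN^\top+E$.

Let $P$ project onto the row span of $Z\Lambda^{1/2}$. Replacing $V$ by $V(2P-I)$ preserves both the data and the joint law of $(Z,E,V)$. The two corresponding values of the error matrix $\hat MV\Lambda^{1/2}-N$ have average $\hat MVP\Lambda^{1/2}-N$. The rows of $\hat MVP\Lambda^{1/2}$ lie in the row span of $Z\Lambda$.

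Let $(u_l)$ be an ordered eigenbasis of $NWN^\top$. Apply Lemma 8 with $D=\Lambda$ and $a=N^\top u_l$. With probability at least $\frac12$, one of the two instances has $u_l^\top\mathcal Eu_l\ge h_l/2$. By symmetry, the true instance does so with probability at least $\frac14$. Apply Lemma 5.

**The sequence $h^5$ is hard.** Take $\Sigma'=\Lambda$ and $M'=UM$, with $U$ Haar. This instance lies in the local class, with $A=U$. Let $N=U_0DV_0^\top$ be a compact SVD, and let $v_0,v_1,\dots$ be the columns of $V_0$.

Let $P$ project onto the range of $NZ^\top$. Replacing $U$ by $U(2P-I)$ preserves the data and the joint law. The two corresponding values of $N'v_l$ are at distance
$$2\|(I-P)Nv_l\|=2\min_v\|DV_0^\top v_l-D(ZV_0)^\top v\|.$$
The matrix $ZV_0$ is standard Gaussian. By Lemma 8, with probability at least $\frac12$, the squared minimum is at least $\frac12\min\{s_l(B_0),\kappa^2\}\ge h_l/2$. So $\|\Delta v_l\|^2\ge h_l/2$ with probability at least $\frac14$. Apply Lemma 5.

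#### 4.2.4 Proof of Theorem 2

By (2) and Lemma 4,
$$\Phi(f)\le16\cdot15\sum_{i=1}^5\Phi(h^i)\le1200\max_i\Phi(h^i).$$
Use the prior for a maximizing $i$. Under it, $\Phi(\mathcal E)\ge c_0\Phi(f)$ with probability at least $c_0$. The same therefore holds at some instance of $\mathcal C_\gamma(\mathcal I)$. ∎

## 5 Related work and comparison

**Reduced rank regression.** For white noise, the nuclear norm bounds of [3] scale as $\operatorname{rank}(M)(d_1+d_2)/n$ and depend on the conditioning of $\Sigma$. Rank penalization [2] needs no condition on the design, but it controls the in-sample error and pays for the rank of the design matrix. Zheng, Jedra and Proutière [4] give instance-specific bounds on $\|\hat M-M\|_F$ for $n\ge d_1$, which nearly match for well-conditioned features.

The closest work is [1]. From it we take the plan of orthogonalizing by PCA and then denoising, and the bi-criteria local minimax viewpoint. Under its assumptions, Corollary 3 below bounds the MSE by a constant times
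$$\sum_r\min\{s_r(B_0),\sigma^2d_2/n\}+(\sigma^2/n)^{1/3}.$$
The remainder disappears once $d_2\ge n^{1/3}$, which includes the regime $d_2\approx n$ studied there. Optimizing the two remainder terms of [1, Theorem 1] under quadratic decay gives about $n^{-1/76}$. One feature of that theorem is not recovered here: it has leading constant one on the undetected signal.

**A single response.** Kim, Fu, Bartlett, Lee and Wu [5] show that optimally tuned principal component regression dominates all monotone spectral filters, up to constants, at bounded signal-to-noise ratio. Their bias bound, which refines [7], contains our $\kappa_k^2$ together with $(n^{-1}\sum_{i>k}\lambda_i)^2$. The latter term reflects implicit regularization and can be reduced by debiasing [8]. Our refit removes it. Dang, Patil and Rinaldo [6] identify a minimax cost of unknown eigenvectors over source balls in a measurement error model. Our results concern many responses, compete with all estimators, and use no oracle tuning.

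**Operator learning.** Regularizing different output directions differently is the idea behind the multilevel estimators of [9, 10]. There the output scales come with a prescribed smoothness class, and the guarantees are worst-case over that class. Splicing requires no such directions. Minimax theory under general unitarily invariant norms was developed by Ma and Wu [11].

**Lower bound techniques.** Combining a Haar prior with local rotations follows Wahl [15]. The observation that rotation-invariant learners are confined to the span of their data is standard; see [16].

### 5.1 Consequences for standard parameter spaces

Take $\gamma=2$, with $m,n,u$ as in Corollary 1.

**Corollary 2.** *Fix a feature spectrum, a noise covariance and $a\ge0$. Let $\mathcal S$ be a set of singular value sequences that is closed under decreasing entries. Let $\mathcal P$ consist of all instances with this spectrum and noise covariance such that $s(N\Sigma^{-a})\in\mathcal S$. Then for every gauge,*
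$$
C^{-1}\mathbf r_{Cm}(\mathcal P,\Phi)\le\sup_{\mathcal I\in\mathcal P}\Phi(f(\mathcal I))\le C\,4^a\,\mathbf r_m(\mathcal P,\Phi),
$$
*and the first inequality is achieved by SPLICED-RRR, which is not given $\mathcal P$.*

For $a=\frac12$, this covers rank and Schatten constraints on $M$. Other values of $a$ give source conditions.

*Proof.* The first inequality is Theorem 1. For $a>0$,
$$N\Sigma^{-2a}N^\top=\int_0^\infty T_{\mathcal I}(t)\,2a\,t^{-2a-1}\,dt.$$
Hence every member of $\mathcal C_2(\mathcal I)$ has $s_r(N'\Sigma'^{-a})\le2^as_r(N\Sigma^{-a})$. For $a=0$, the same follows by letting $t\to\infty$ in Definition 1.

Given $\mathcal I\in\mathcal P$, put $\mathcal I^-=(\Sigma,2^{-a}M,\Omega)$. Then $\mathcal C_2(\mathcal I^-)\subseteq\mathcal P$ and $f(\mathcal I^-)\ge4^{-a}f(\mathcal I)$. Apply Theorem 2 to $\mathcal I^-$. ∎

**Corollary 3.** *Suppose $\lambda_i\le i^{-\eta}$ with $\eta>1$, $\|M\|\le1$, $\operatorname{rank}M\le R$, and $\Omega=\sigma^2I$ with $1\le\sigma^2\le n$. Put $\chi=(\sigma^2/n)^{\eta/(\eta+1)}$. With probability at least $1-\delta$, the MSE of SPLICED-RRR is at most*
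$$
C_\eta\sum_r\min\Big\{s_r(B_0),\ \frac{\sigma^2d_2}{n}+\chi\Big\}\le C_\eta\sum_{l=1}^R\min\Big\{l^{-\eta},\ \frac{\sigma^2d_2}{n}+\chi\Big\}.
$$
*If $\lambda_i=i^{-\eta}$, $d_1\ge n+R$ and $d_2\ge2R$, the last sum is the order of the minimax risk over such $M$.*

*Proof.* For $1\le k\le n$, we have $\|B_k\|\le\max\{2\lambda_{k+1},\kappa_k\}\le C_\eta k^{-\eta}$. Also $s_r(B_0)\le(r+1)^{-\eta}$, so $\tau_n(B_0)/n\le C_\eta n^{-\eta}\le C_\eta\chi$. Taking $k=k_0=\lceil(n/\sigma^2)^{1/(\eta+1)}\rceil$ in (3) gives the upper bound.

For the lower bound, use Corollary 2 with two instances.

- If $M$ is a partial isometry on the first $R$ feature coordinates, then $f_r\ge\min\{(r+1)^{-\eta},\sigma^2d_2/(2n)\}$ for $r<R$.
- If $M$ is a partial isometry on coordinates $k_0+1,\dots,k_0+R$, then $B_k=B_0$ for $k\le k_0$. So for $r<R$,
$$f_r\ge\min\{(k_0+r+1)^{-\eta},k_0\sigma^2/n\}\ge c_\eta\min\{(r+1)^{-\eta},\chi\}.$$

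For one of the two instances, $\sum_rf_r$ is at least a constant fraction of the claimed rate. ∎

The total contribution of $\chi$ is at most $\sum_l\min\{l^{-\eta},\chi\}\le C_\eta(\sigma^2/n)^{(\eta-1)/(\eta+1)}$. At $\eta=2$ this is the remainder quoted above.

## 6 Conclusion

The sequence (3) describes the difficulty of every Gaussian multi-response regression problem, and one efficient algorithm attains it without knowing the instance. The comparison allows constant factors in the error and the sample size, and it resolves feature variances to within any fixed factor $\gamma>1$. We have not optimized the constants, and those of the upper bound deteriorate as $\gamma\to1$. The case $\gamma=1$ and non-Gaussian data remain open. The splicing lemma is deterministic and uses nothing about regression, so it applies to other matrix estimation problems as well.

## References

[1] Q. Wu, F. M. F. Wong, Y. Li, Z. Liu, V. Kanade. Adaptive reduced rank regression. NeurIPS, 2020. arXiv:1905.11566.

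[2] F. Bunea, Y. She, M. H. Wegkamp. Optimal selection of reduced rank estimators of high-dimensional matrices. *Ann. Statist.*, 2011.

[3] S. Negahban, M. J. Wainwright. Estimation of (near) low-rank matrices with noise and high-dimensional scaling. *Ann. Statist.*, 2011.

[4] F. Zheng, Y. Jedra, A. Proutière. Near-optimal rank adaptive inference of high dimensional matrices. arXiv:2510.08117.

[5] J. Kim, H. Fu, P. Bartlett, J. D. Lee, J. Wu. Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440.

[6] H. Dang, P. Patil, A. Rinaldo. High-dimensional prediction with covariate measurement error: minimax rates and spectral instance optimality. arXiv:2612.42617.

[7] L. Hucker, M. Wahl. A note on the prediction error of principal component regression in high dimensions. arXiv:2212.04959.

[8] A. Tsigler, P. L. Bartlett. Benign overfitting in ridge regression. *JMLR*, 2023.

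[9] J. Jin, Y. Lu, J. Blanchet, L. Ying. Minimax optimal kernel operator learning via multilevel training. arXiv:2209.14430.

[10] J. Chen, D. Sanz-Alonso. Optimal multiscale learning of linear operators. arXiv:2606.16913.

[11] Z. Ma, Y. Wu. Volume ratio, sparsity, and minimaxity under unitarily invariant norms. arXiv:1306.3609.

[12] O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35, 1990.

[13] B. Laurent, P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.*, 2000.

[14] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[15] M. Wahl. Lower bounds for invariant statistical models with applications to principal component analysis. *Ann. Inst. H. Poincaré Probab. Statist.*, 2022.

[16] M. K. Warmuth, S. V. N. Vishwanathan. Leaving the span. COLT, 2005.

[17] D. L. Donoho, R. C. Liu, B. MacGibbon. Minimax risk over hyperrectangles, and implications. *Ann. Statist.*, 1990.

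[18] R. Bhatia. *Matrix Analysis*. Springer, 1997.
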